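\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\sD}{\mathsf D}

\begin{document}
\title[Decay of entropy in lattice gases]{Decay of entropy in conservative lattice gases with stationary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove rates of convergence to equilibrium for reversible conservative lattice gases on $\Z^d$. The initial law is translation invariant and may be far from equilibrium. We assume only that the density in a cube of side $r$ has variance $O(r^{-2s})$. For Kawasaki dynamics at high temperature, the relative entropy per site and the Ornstein distance decay polynomially. This answers a question of Bertini, Cancrini and Posta. For isotropic speed-change exclusion processes, with no gradient or monotonicity condition, the entropy is $O(t^{-\min\{s,d/2,1\}})$, and each of the three exponents is attained. In particular, when $d\ge3$ the rates known for simple exclusion fail for every such non-gradient model.
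\end{abstract}

\maketitle

\section{Introduction}

We estimate the speed at which a conservative lattice gas on $\Z^d$ approaches equilibrium from a spatially homogeneous state. The dynamics acts on configurations $\eta\in\{0,1\}^{\Z^d}$ through the generator
\begin{equation}\label{gen}
\cL f=\sum_b c_b\,\pi_bf,\qquad \pi_bf(\eta)=f(\eta^b)-f(\eta).
\end{equation}
Here $b$ runs over nearest-neighbor bonds, and $\eta^b$ is obtained by exchanging the values at the ends of $b$. The initial law $\mu$ is \emph{stationary}, that is, translation invariant, with density $\rho\in(0,1)$. We write $\mu_t$ for the law at time $t$ and $\nu_\rho$ for the equilibrium of density $\rho$. These measures are typically singular, so one compares them by the relative entropy per site and the Ornstein distance,
\begin{equation}
h(m)=\lim_{\Lambda\uparrow\Z^d}\frac{\Ent(m_\Lambda|\nu_{\rho,\Lambda})}{|\Lambda|},\qquad
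\bar d(m,\nu_\rho)=\inf\mathbb P\big(\eta(0)\ne\eta'(0)\big).
\end{equation}
The limit is along cubes, $m_\Lambda$ is the marginal on $\Lambda$, and the infimum is over stationary couplings.

If the initial density in a cube of side $r$ has variance of order $r^{-2s}$, linear fluctuating hydrodynamics suggests that $h(\mu_t)$ is of order $t^{-\min\{s,d/2\}}$. This is a form of the long-time tail after a quench discussed in \cite{LMMR}. Rigorous rates come from two sources. Functional inequalities give the decay of local perturbations of $\nu_\rho$ in many models \cite{CCR,GY,JLQY}, but such perturbations have zero entropy per site. Duality and coupling reach stationary data \cite{BCP,FGL}, but use the special structure of simple exclusion.

We interpolate the entropy between its dissipation and a negative norm of the density, and we control that norm through the current. Obtaining decay from a dissipation and a weak norm goes back to Nash \cite{Na}. Guo and Wang \cite{GW} did this with negative Sobolev norms for fluid and kinetic equations, and Otto and Westdickenberg \cite{OW} with an $\dot H^{-1}$ distance for the Cahn--Hilliard equation. The mechanism behind our sharp rates is already visible in the equation $\partial_tu=\Delta(qu)$, where $q$ is bounded above and below. We treat it first, with error terms that will be needed later.

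\smallskip
\noindent\textbf{Notation 1.} A \emph{field} is a family $(f(x))_{x\in\Z^d}$ of square integrable random variables. All fields are jointly stationary, and $\langle f,g\rangle=\E f(0)\cdot g(0)$, $\norm f^2=\langle f,f\rangle$. We set $\nabla_if(x)=f(x+e_i)-f(x)$, $\dv=-\nabla^*$ and $\Delta=\dv\nabla$. With $\Lambda_r=[0,r)^d\cap\Z^d$, let $B_rf(x)=r^{-d}\sum_{y\in\Lambda_r}f(x+y)$. The triangle inequality gives
\begin{equation}\label{B}
\norm{B_{2r}f}\le\norm{B_rf}\le\norm f,\qquad \norm{\nabla_iB_rf}\le 2r^{-1}\norm f.
\end{equation}
Shifts are denoted by $\tau_x$, and a local function $G$ is identified with the field $x\mapsto\tau_xG(\eta)$. Its oscillation in the variable $\eta(x)$ is $\osc_xG$. The number of particles in $Q$ is $N_Q$, and $\bar\eta_Q=N_Q/|Q|$. The constants $c,C$ and those implicit in $\lesssim$ depend only on the model, on $\rho$, and on $s,M$ in \eqref{hyp} when that hypothesis is used. We write $\asymp$ for a two-sided bound.

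\begin{lemma}\label{model}
Let $U,u,f,g,q$ be time-dependent fields on an interval of positive times, with $U$ Lipschitz in time, $0<c_*\le q\le c^*$, and
\begin{equation}\label{modeleq}
u=\Delta U+f,\qquad \partial_tU=qu+g.
\end{equation}
There are $\delta,c,C>0$, depending only on $c_*,c^*$, such that $P=\norm{\nabla U}^2+\delta t^{-1}\norm U^2$ satisfies
\begin{equation}\label{modelest}
P'+c\big(\norm u^2+P/t\big)\le C\big(\norm f^2+\norm g^2\big).
\end{equation}
\end{lemma}

\begin{proof}
By Young's inequality,
\begin{align*}
\frac d{dt}\norm{\nabla U}^2&=-2\langle u-f,qu+g\rangle\le-c_*\norm u^2+C\big(\norm f^2+\norm g^2\big),\\
\frac d{dt}\frac{\norm U^2}t&\le-\frac{\norm U^2}{2t^2}+2\norm{qu+g}^2.
\end{align*}
For small $\delta$ this proves \eqref{modelest} with $t^{-2}\norm U^2$ in place of $P/t$. To finish, interpolate:
\[
t^{-1}\norm{\nabla U}^2\le t^{-1}\norm U\norm{\Delta U}\le t^{-2}\norm U^2+\norm u^2+\norm f^2.\qedhere
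\]
\end{proof}

\begin{Remark}
The quantities $\norm{\nabla U}$ and $\norm U$ play the roles of the $\dot H^{-1}$ and $\dot H^{-2}$ norms of $u-f$. If $f=g=0$, then $\int_t^\infty\norm u^2=O(t^{-c})$. This is slightly better than $\norm u^2=O(1/t)$, and the margin lets us reach the rate $1/t$ without a logarithm.
\end{Remark}

Section \ref{s2} contains the statements. Section \ref{s3} treats Kawasaki dynamics and Section \ref{s4} treats speed-change exclusion. The results quoted from the literature are stated in the Appendix.

\section{Main results}\label{s2}

\subsection{Main results for Kawasaki dynamics}

Let $H(\eta)=\sum_A\Phi_A\prod_{x\in A}\eta(x)$ be a translation invariant Hamiltonian of finite range $R_0$, with $|\Phi_A|\le\beta$. The rates $c_b$ are translation covariant local functions such that
\begin{equation}\label{db}
0<c_*\le c_b\le c^*,\qquad c_b(\eta)=c_b(\eta^b)\,e^{-\pi_bH(\eta)}.
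\end{equation}
We assume $\beta\le\beta_0(d,R_0)$, with $\beta_0$ as in Lemma \ref{gibbs}. Then exactly one chemical potential gives a Gibbs measure of density $\rho$, and we call this measure $\nu_\rho$. For a stationary law $m$ put
$\sigma_r(m)=\big(m[(\bar\eta_{\Lambda_r}-\rho)^2]\big)^{1/2}$.
Our hypothesis on the initial law is that, for some $s>0$ and $M<\infty$,
\begin{equation}\label{hyp}
\sigma_r(\mu)\le Mr^{-s}\qquad\text{for all }r\ge1.
\end{equation}
It holds with $s=d/2$ if $\mu$ has density $\rho$ and
$\mathcal A(\mu):=\sum_x|\Cov_\mu(\eta(0),\eta(x))|<\infty$.

The use of the free energy per site as a Lyapunov function is classical \cite{Ge1,Ho}, and gives qualitative information on the limit points of $\mu_t$. For simple exclusion, where $H=0$ and $c_b=1$, Bertini, Cancrini and Posta \cite{BCP} proved that ergodic stationary data satisfy
\begin{equation}\label{bcp}
\bar d(\mu_t,\nu_\rho)\le C\sqrt{\mathcal A(\mu)}\;t^{-\min\{d/4,1\}}.
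\end{equation}
In their introduction they raise the problem of quantitative ergodicity for reversible lattice gases with non-product invariant measures, where coupling seems insufficient. They also propose studying the decay of the relative entropy per site. The following theorem gives a rate in both senses.

\begin{theorem}\label{th1}
There is $a_0>0$, depending only on the model and on $\rho$, such that every stationary $\mu$ with \eqref{hyp} satisfies
\begin{equation}\label{decay1}
\bar d(\mu_t,\nu_\rho)^2\lesssim h(\mu_t)\lesssim(1+t)^{-\min\{s,a_0\}}.
\end{equation}
If moreover $s\le a_0$ and $\sigma_r(\mu)\ge M^{-1}r^{-s}$ for all $r$, then $h(\mu_t)\asymp(1+t)^{-s}$.
\end{theorem}

\begin{Remark}
No smallness, ergodicity or Gibbs property of $\mu$ is required. The rate is exact when the correlations decay slowly. For summable correlations we obtain only a positive exponent, and we do not claim that it is optimal.
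\end{Remark}

The proof rests on three inequalities for the entropy $h$, its dissipation $\cD$, and $\sigma_r$. Up to lower order terms they read
\[
h'\le-2\cD,\qquad h\lesssim r^2\cD+\sigma_r^2,\qquad |(r\sigma_r)'|\lesssim\sqrt{\cD}.
\]
The quantity $r\sigma_r$ acts as a norm of order $-1$. We have no a priori bound for it. However, it can grow only while entropy is being dissipated, and this closes a Lyapunov inequality at the scale $r\asymp\sqrt t$.

\subsection{Main results for speed-change exclusion}

Now let $H=0$. Then $\nu_\rho$ is a Bernoulli product measure, and the rates are arbitrary positive local functions with $c_b(\eta)=c_b(\eta^b)$.

\smallskip
\noindent\textbf{Notation 2.} The instantaneous current is $j_i=c_{\{0,e_i\}}(\eta(0)-\eta(e_i))$. The model is \emph{gradient} if each $j_i$ is a finite sum of terms $\tau_xg-g$ with $g$ local, and \emph{non-gradient} otherwise. For local $F$ let $\Gamma_F=\sum_x\tau_xF$, so that $\pi_b\Gamma_F$ is a local function. The diffusion matrix at density $\alpha$ is the symmetric matrix given by
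\[
v\cdot\sD(\alpha)v=\frac1{2\alpha(1-\alpha)}\inf_F\sum_{i=1}^d\nu_\alpha\Big[c_{\{0,e_i\}}\big(v_i(\eta(e_i)-\eta(0))-\pi_{\{0,e_i\}}\Gamma_F\big)^2\Big].
\]
The model is \emph{isotropic} if $\sD(\alpha)$ is a multiple of the identity for every $\alpha$. This always holds for $d=1$. It holds for every $d$ if the rates are invariant under reflections and permutations of the coordinates.

\begin{theorem}\label{th2}
Assume that $H=0$ and that the model is isotropic. Every stationary $\mu$ with \eqref{hyp} satisfies
\begin{equation}\label{decay2}
\bar d(\mu_t,\nu_\rho)^2\lesssim h(\mu_t)\lesssim(1+t)^{-a},\qquad a=\min\{s,\,d/2,\,1\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{th3}
Assume that $H=0$ and that the model is isotropic. All initial laws below are stationary with density $\rho$.
\begin{enumerate}
\item[(i)] If $s<\min\{d/2,1\}$ and $\sigma_r(\mu)\asymp r^{-s}$, then $h(\mu_t)\asymp(1+t)^{-s}$.
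\item[(ii)] Let $d\le2$. Suppose that either $\sigma_r(\mu)=o(r^{-d/2})$, or $\mathcal A(\mu)<\infty$ and $\sum_x\Cov_\mu(\eta(0),\eta(x))\ne\rho(1-\rho)$. Then $h(\mu_t)\asymp(1+t)^{-d/2}$, with constants depending on $\mu$.
\item[(iii)] Let $d\ge3$ and let the model be non-gradient. There are $c,C>0$ such that, for every $t\ge C$, some ergodic $\mu$ with $\mathcal A(\mu)\le C$ satisfies
\[
\bar d(\mu_t,\nu_\rho)\ge ct^{-1/2},\qquad h(\mu_t)\ge ct^{-1}.
\]
\end{enumerate}
\end{theorem}

\begin{Remark}
Part (ii) gives the order of the long-time tail in dimensions one and two, for example from the randomly shifted chessboard. Part (iii) shows that \eqref{bcp} is false for every isotropic non-gradient model when $d\ge3$, and that the correct uniform rate is $t^{-1/2}$. One such model is $c_{\{x,x+e_i\}}=1+\eta(x-e_i)\eta(x+2e_i)$. We do not decide whether the rate $t^{-d/2}$ holds for the entropy when $d\ge3$ and the data are independent.
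\end{Remark}

For Theorem \ref{th2} we show that the averaged density solves \eqref{modeleq}. The difficulty is that the current is a gradient only up to an error. This error must be bounded by a small multiple of the entropy that remains at time $t$, and not merely by a quantity that tends to zero. Lemma \ref{current} provides such a bound. The error accumulated at early times does not vanish: a microscopic pattern can transport a net mass while it relaxes. If the pattern varies on a long scale $R$, it leaves a density wave of amplitude $1/R$. This is the source of part (iii).

The decomposition of a non-gradient current is due to Varadhan \cite{V}, and was carried out for these models by Funaki, Uchiyama and Yau \cite{FUY}. We use its quantitative form, proved by Funaki, Gu and Wang \cite{FGW}; see also \cite{F}. Those papers concern hydrodynamic limits on a torus. Gu and Yang \cite{GY} study relaxation of local functions in equilibrium for the same models. An $H^{-1}$ norm is combined with a logarithmic Sobolev inequality in \cite{GOVW}, for a gradient model in finite volume.

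\section{Kawasaki dynamics}\label{s3}

\subsection{Entropy estimates}

For a stationary law $m$, let $m_b=c_bm$, and let $m_b^*$ be its image under $\eta\mapsto\eta^b$. We define the dissipation by squared Hellinger distances:
\[
\cD_b(m)=\int\big(\sqrt{dm_b}-\sqrt{dm_b^*}\big)^2,\qquad \cD(m)=\sum_{i=1}^d\cD_{\{0,e_i\}}(m).
\]
The corresponding quantities $\cD_{b,\Lambda}$ for the marginals of $m_b,m_b^*$ on $\Lambda$ increase to $\cD_b$ as $\Lambda\uparrow\Z^d$. We abbreviate $h(t)=h(\mu_t)$, $\cD(t)=\cD(\mu_t)$ and $\sigma_r(t)=\sigma_r(\mu_t)$.

Let $\lambda$ be the chemical potential of $\nu_\rho$, let $p$ be the pressure, and let $H_Q$ be the energy in $Q$ with free boundary condition. Let $S$ denote Shannon entropy under $m$. For $Q=\Lambda_r$, the standard formulas for specific entropy \cite[Chapter 15]{Ge2} give
\begin{equation}\label{chain}
r^dh(m)=-S(\eta_Q\,|\,\eta_{\rm past})+m(H_Q-\lambda N_Q)+r^dp(\lambda)+O(r^{d-1}).
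\end{equation}
Here ``past'' is the union of the cubes $rz+\Lambda_r$ with $z$ lexicographically negative. The error term vanishes when $H=0$. In particular $h(m)\lesssim1$.

\begin{lemma}\label{diss}
For $0\le t_1\le t_2$ we have $h(t_2)+2\int_{t_1}^{t_2}\cD\le h(t_1)$.
\end{lemma}

\begin{proof}
We follow the classical argument of \cite{Ho}. Let $\Lambda$ be a cube, $p_t$ the marginal of $\mu_t$ on $\Lambda$, and $\varpi$ the probability proportional to $e^{-H_\Lambda+\lambda N_\Lambda}$. Since $\partial_tp_t\ge-C_\Lambda p_t$, the support of $p_t$ changes at only finitely many times. At all other times,
\[
\frac d{dt}\Ent(p_t|\varpi)=\sum_b\mu_t\big[c_b\,\pi_b\log(p_t/\varpi)\big].
\]
Suppose that $b$ lies in $\Lambda$, farther from the boundary than the ranges of $H$ and $c_b$. Put $k(\eta)=p_t(\eta)c_b(\eta)$. By \eqref{db}, the contribution of $b$ is
\[
-\frac12\sum_\eta\big(k(\eta)-k(\eta^b)\big)\log\frac{k(\eta)}{k(\eta^b)}\le-2\cD_{b,\Lambda}(\mu_t).
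\]
For any other bond meeting $\Lambda$, the restriction $\eta^b_\Lambda$ is either $\eta_\Lambda$ or its image under a fixed bijection. Since $\log x\le x$, such a bond contributes at most $C+c^*\mu_t[p_t(\eta^b_\Lambda)/p_t(\eta_\Lambda)]\le C+2c^*$. There are $o(|\Lambda|)$ of these bonds. Integrate in time, divide by $|\Lambda|$, and apply Fatou's lemma as $\Lambda\uparrow\Z^d$.
\end{proof}

For a cube $Q$ of side $r$, let $\cG_Q$ be generated by $N_Q$ and $\eta_{Q^c}$. Let $\hat m_Q$ be obtained from $m$ by resampling $\eta_Q$ from the canonical Gibbs measure given $\cG_Q$. The measure $c_b\hat m_Q$ is invariant under $\eta\mapsto\eta^b$ for $b\subset Q$. Hence $\cD_b(m)=\hat m_Q[c_b(\pi_b\sqrt f)^2]$, where $f=dm/d\hat m_Q$. Lemma \ref{gibbs}(iii), applied conditionally on $\cG_Q$, gives
\begin{equation}\label{lsi}
\Ent(m|\hat m_Q)\lesssim r^{d+2}\cD(m).
\end{equation}

\begin{lemma}\label{interp}
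For every stationary $m$ and $r\ge2$,
\begin{equation}\label{interp1}
h(m)\lesssim r^2\cD(m)+\sigma_r(m)^2+r^{-1/3}.
\end{equation}
Conversely, $\sigma_r(m)^2\lesssim h(m)+r^{-1}$. If $H=0$, then $\sigma_r(m)^2\lesssim h(m)+r^{-d}$.
\end{lemma}

\begin{proof}
Let $Q=\Lambda_r$ and $Z_n=\sum_{N_Q=n}e^{-H_Q}$. Set $\psi_n(\lambda')=\log Z_n+\lambda'n-r^dp(\lambda')$. Boundary interactions do not involve the chemical potential. Thus, uniformly in $n$ and $\lambda'$,
\begin{equation}\label{psi}
\log\nu^{\lambda'}(N_Q=n)=\psi_n(\lambda')+O(r^{d-1}),
\end{equation}
where $\nu^{\lambda'}$ is the Gibbs measure at chemical potential $\lambda'$. Also,
\[
\Ent(m|\hat m_Q)=-S(\eta_Q\,|\,\cG_Q)+m(H_Q+\log Z_{N_Q})+O(r^{d-1}).
\]
Conditioning reduces $S$, so \eqref{chain} yields
\[
r^dh(m)\le\Ent(m|\hat m_Q)-m\big[\psi_{N_Q}(\lambda)\big]+Cr^{d-1}.
\]
By \eqref{lsi}, it now suffices to prove
\begin{equation}\label{locld}
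-\psi_n(\lambda)\lesssim r^d(nr^{-d}-\rho)^2+r^{d-1/3},\qquad 0\le n\le r^d.
\end{equation}
Counting the ways to add or remove a particle shows that $|\log(Z_{k+1}/Z_k)|\lesssim\log r$. We may therefore assume $0<n<r^d$. Choose $\lambda'$ with $p'(\lambda')=nr^{-d}$. The single-site conditional probabilities show that $|\lambda'|\lesssim\log r$. Under $\nu^{\lambda'}$, the variable $N_Q$ has mean $n$ and, by Lemma \ref{gibbs}(ii), variance $O(r^d)$. So some $n'$ with $|n'-n|\lesssim r^{d/2}$ has probability at least $cr^{-d/2}$. Apply \eqref{psi} at $n'$ and then move from $n'$ to $n$. This gives
\[
-\psi_n(\lambda')\lesssim r^{d/2}\log r+r^{d-1}\lesssim r^{d-1/3}.
\]
Finally $\psi_n(\lambda')-\psi_n(\lambda)\le r^dI(nr^{-d})$, where
$I(\alpha)=\sup_{\lambda''}\{(\lambda''-\lambda)\alpha-p(\lambda'')+p(\lambda)\}$.
The function $I$ is bounded on $[0,1]$. It is $C^2$ near $\rho$ because $p''>0$, and $I(\rho)=I'(\rho)=0$. Hence $I(\alpha)\lesssim(\alpha-\rho)^2$, which proves \eqref{locld}.

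For the converse, \eqref{chain} gives $\Ent(m_Q|\nu_{\rho,Q})\le r^dh(m)+Cr^{d-1}$, with $C=0$ if $H=0$. Apply \eqref{entconc} to $\bar\eta_Q$.
\end{proof}

\subsection{Evolution of the density fluctuations}

\begin{lemma}\label{weak}
Let $\mathcal N(t)=\int_0^t\sqrt{\cD}$. For all $r\ge1$ and $t\ge0$,
\[
|\sigma_r(t)-\sigma_r(0)|\le r^{-d}+Cr^{-1}\mathcal N(t).
\]
\end{lemma}

\begin{proof}
For local $f$, the function $\pi_bf$ is odd under $\eta\mapsto\eta^b$. The Cauchy--Schwarz inequality gives
\[
|m(c_b\pi_bf)|=\frac12\Big|\int\pi_bf\,d(m_b-m_b^*)\Big|\le\cD_b(m)^{1/2}\,m\big[c_b(\pi_bf)^2\big]^{1/2}.
\]
Take $f=(\bar\eta_{\Lambda_r}-\rho)^2$. Only the $O(r^{d-1})$ bonds leaving $\Lambda_r$ contribute, and for these $|\pi_bf|\le r^{-d}(2\sqrt f+r^{-d})$. Therefore
\[
|(\sigma_r^2)'|\lesssim r^{-1}\sqrt{\cD}\,(\sigma_r^2+r^{-2d})^{1/2}.
\]
Integrate the resulting bound on the derivative of $(\sigma_r^2+r^{-2d})^{1/2}$.
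\end{proof}

\subsection{Proof of Theorem \ref{th1}}

The first inequality in \eqref{decay1} is \eqref{marton}. Here and below, differential inequalities involving the monotone function $h$ are understood in the sense of measures.

\begin{proof}[Proof of the upper bound]
For $t\ge1$ put $y=\mathcal N^2/t$ and $r=\lceil2\sqrt t\,\rceil$. Lemmas \ref{interp} and \ref{weak} give
\[
h+y/2\le C_*\,(t\cD+y/4)+Ct^{-\min\{s,1/6\}},
\]
where $C_*$ does not depend on $s$ or $M$. Moreover $y'=2\mathcal N\sqrt{\cD}/t-y/t\le2\cD-y/(2t)$. By Lemma \ref{diss}, the function $\cE=h+y/2$ satisfies
\[
\cE'\le-\cD-\frac y{4t}\le-\frac{\cE}{C_*t}+Ct^{-1-\min\{s,1/6\}},\qquad \cE(1)\lesssim1.
\]
Multiply by $t^{1/C_*}$ and integrate. This proves \eqref{decay1} with $a_0=\min\{1/6,\,1/(2C_*)\}$.
\end{proof}

\begin{proof}[Proof of the lower bound]
We know that $h(t)\lesssim t^{-s}$, with $s<1$. Lemma \ref{diss} gives $\int_t^{2t}\sqrt{\cD}\le\sqrt{th(t)}$. Summing dyadically, $\mathcal N(t)\lesssim t^{(1-s)/2}$ for $t\ge1$. Take $R=\lceil K\sqrt t\,\rceil$ with $K\ge1$. By Lemma \ref{weak},
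\begin{equation}\label{lower}
\sigma_R(t)\ge(cK^{-s}-CK^{-1})\,t^{-s/2}-R^{-d}.
\end{equation}
Fix $K$ so that the bracket is positive. Then $\sigma_R(t)^2\gtrsim t^{-s}$ for large $t$. Since $s\le1/6$, the converse part of Lemma \ref{interp} gives $h(t)\gtrsim t^{-s}$. Monotonicity of $h$ covers the remaining times.
\end{proof}

\section{Speed-change exclusion}\label{s4}

Throughout this section $H=0$ and the model is isotropic. We regard $\sD$ as a scalar function and set $\Psi(\alpha)=\int_0^\alpha\sD$. For a local function $G$ we write $\tilde G(\alpha)=\nu_\alpha(G)$. By \eqref{chain}, every cube $Q$ satisfies
\begin{equation}\label{super}
\Ent(m_Q|\nu_{\rho,Q})\le|Q|\,h(m).
\end{equation}

\subsection{Entropy estimates}

We first reduce the error in \eqref{interp1} to the size of the equilibrium fluctuations.

\begin{lemma}\label{repl}
Let $\eta$ have a stationary law $m$, and let $u=B_r^2(\eta-\rho)$. Then
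\begin{equation}\label{interp2}
h(m)\lesssim\norm u^2+r^2\cD(m)+r^{-d}.
\end{equation}
If $G$ depends only on the sites in $[-r,r]^d$ and $\sum_x\osc_xG\le K$, then
\begin{equation}\label{repl1}
\norm{B_r^2G-\tilde G(\rho+u)}^2\lesssim K^2\big(r^2\cD(m)+r^{-d}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $Q=[-4r,4r)^d$ and $k\in\{1,2\}$. The function $B_r^kG(0)$ depends on at most half of the sites of $Q$. Its oscillations are at most $Kr^{-d}$, and its mean under $\nu_\alpha$ is $\tilde G(\alpha)$. Put $V=B_r^kG(0)-\tilde G(\bar\eta_Q)$. Lemma \ref{dom} and \eqref{square} show that $\hat m_Q[\exp(cr^dV^2/K^2)]\le C$. The entropy inequality \eqref{entineq} and \eqref{lsi} give
\begin{equation}\label{repl2}
m\big[(B_r^kG(0)-\tilde G(\bar\eta_Q))^2\big]\lesssim K^2\big(r^2\cD(m)+r^{-d}\big).
\end{equation}
The function $\tilde G$ is $K$-Lipschitz. Applying \eqref{repl2} to $G$ and to $\eta(0)$, we obtain \eqref{repl1} and also
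$\sigma_r(m)^2\lesssim\norm u^2+r^2\cD(m)+r^{-d}$.

For \eqref{interp2}, take $\Lambda=\Lambda_r$ and now $Q=\Lambda_{2r}$. The past in \eqref{chain} is disjoint from $Q$. Hence
\[
r^dh(m)\le m\Big[\log\frac{m(\eta_\Lambda|\cG_Q)}{\nu_\rho(\eta_\Lambda)}\Big]
\le\Ent(m|\hat m_Q)+m\Big[\log\frac{\hat m_Q(\eta_\Lambda|\cG_Q)}{\nu_\rho(\eta_\Lambda)}\Big].
\]
By Lemma \ref{dom}, $\hat m_Q(\eta_\Lambda|\cG_Q)\le C\max_\alpha\nu_\alpha(\eta_\Lambda)$, and the maximum is attained at $\alpha=\bar\eta_\Lambda$. The last logarithm is therefore at most $C+r^d(\bar\eta_\Lambda-\rho)^2/(\rho(1-\rho))$. Now use \eqref{lsi} and the bound on $\sigma_r(m)$.
\end{proof}

\subsection{Estimates of the integrated current}

For large $L$, take $n_L$, $F_i$ and $\gamma$ from Lemma \ref{corrector}. Let $\Lambda=[-L,L]^d$ and $\Lambda'=[-L,L)^d$, and define
\begin{equation}\label{defw}
G=\Psi(\bar\eta_{\Lambda'}),\qquad
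\bar F_i=\frac1{|\Lambda'|}\sum_{|x|_\infty<L-n_L}\tau_xF_i,\qquad
w_i=j_i+\nabla_iG-\cL\bar F_i.
\end{equation}
Adding a particle in $\Lambda'$ increases $G$ by an amount between $c_*/|\Lambda'|$ and $c^*/|\Lambda'|$. Thus, for every $L$,
\begin{equation}\label{G}
\sum_x\osc_xG\le c^*,\qquad c_*\le\tilde G'\le c^*.
\end{equation}
We first estimate $w_i$ for the equilibrium process, whose expectation is $\E_\rho$.

\begin{lemma}\label{expmom}
There is $C_2$ such that the following holds for large $L$. Let $r\ge L^2$, $T>0$ and $Y=B_r\int_0^Tw_i\,dt$. For every finitely supported family $(\phi_z)_{z\in\Z^d}$,
\begin{equation}\label{expmom1}
\log\E_\rho\exp\Big(r^d\sum_z\phi_zY(rz)\Big)\le L^{C_2}\,Tr^d\sum_z\phi_z^2.
\end{equation}
If $\max_z|\phi_z|\le\phi_*:=L^{-C_2}$, then $L^{C_2}$ can be replaced by $\varepsilon^2:=C_2L^{-\gamma}$.
\end{lemma}

\begin{proof}
Let $\bar w$ be $w_i$ with $j_i$ replaced by $|\Lambda'|^{-1}\sum_{x\in\Lambda'}\tau_xj_i$. It has mean zero under every canonical measure $\hat\nu$ on $\Lambda$, and $\norm{\bar w}_\infty\le L^C$. We claim that
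\begin{equation}\label{wbar}
\norm{\bar w}_{-1,\hat\nu}^2\lesssim L^{-d-\gamma},
\end{equation}
in the notation of Lemma \ref{corrector}. Put $\zeta=|\Lambda'|^{-1}\sum_{x\in\Lambda'}(\eta(x+e_i)-\eta(x))$. Since $\sD$ is Lipschitz,
\[
\nabla_iG=\sD(\bar\eta_\Lambda)\zeta+\mathcal R,\qquad|\mathcal R|\lesssim|\zeta|/L.
\]
The sum defining $\zeta$ telescopes to two faces. By exchangeability, $\hat\nu(\mathcal R)=0$ and $\hat\nu(\zeta^2)\lesssim L^{-d-1}$. The spectral gap then gives $\norm{\mathcal R}_{-1,\hat\nu}^2\lesssim L^{-d-1}$. Next, $|\Lambda'|(\bar w-\mathcal R)$ differs from the function in \eqref{clt} by a sum over $O(L^{d-1})$ distinct bonds $b\subset\Lambda$. Each term is bounded and odd under $\eta\mapsto\eta^b$, so this sum has squared norm $\norm{\cdot}_{-1,\hat\nu}^2\lesssim L^{d-1}$. As $\gamma\le1$, \eqref{wbar} follows.

Let $f$ be local with $\nu_\rho(f^2)=1$. Let $\mathcal Q=-\nu_\rho(f\cL f)$, and let $\mathcal Q_x$ be the part of this Dirichlet form due to bonds in $x+\Lambda$. Then $\sum_x\mathcal Q_x\le|\Lambda|\mathcal Q$. Expanding $f$ about its canonical mean gives
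\[
|\hat\nu(\bar wf^2)|\le2|\hat\nu(f)|\,|\hat\nu(\bar wf)|+\norm{\bar w}_\infty\Var_{\hat\nu}(f).
\]
Average over $\hat\nu$ and translate. By \eqref{wbar} and the spectral gap,
\[
|\nu_\rho(f^2\tau_x\bar w)|\le CL^{-(d+\gamma)/2}\mathcal Q_x^{1/2}+L^C\min\{\mathcal Q_x,\mathcal Q_x^{1/2}\}.
\]
Let $\varphi=\phi_z$ on $rz+\Lambda_r$. When $\norm\varphi_\infty\le\phi_*$ and $C_2$ is large, use the first entry of the minimum and Young's inequality to get
\[
\sum_x\varphi(x)\nu_\rho(f^2\tau_x\bar w)\le\tfrac12\mathcal Q+CL^{-\gamma}\sum_x\varphi(x)^2.
\]
For general $\varphi$, the second entry gives the same bound with $L^C$ in place of $CL^{-\gamma}$.

It remains to treat $\sum_x\varphi(x)\tau_x(w_i-\bar w)=\sum_x\varphi_1(x)\tau_xj_i$, where
$\varphi_1(x)=\varphi(x)-|\Lambda'|^{-1}\sum_{y\in\Lambda'}\varphi(x-y)$.
The function $\varphi_1$ vanishes at distance greater than $L$ from the faces of the cubes. Hence $\sum\varphi_1^2\lesssim(L/r)\sum\varphi^2\le L^{-1}\sum\varphi^2$. Since $j_i$ is odd under the exchange along its bond,
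\[
\sum_x\varphi_1(x)\nu_\rho(f^2\tau_xj_i)\le\tfrac12\mathcal Q+C\sum_x\varphi_1(x)^2.
\]
Now apply \eqref{FK} with $V=\sum_x\varphi(x)\tau_xw_i$.
\end{proof}

We let the scales grow with time:
\[
r_n=2^n,\qquad t_n=\kappa r_n^2,\qquad L_n=\lfloor r_n^{\theta_0}\rfloor,\qquad n\ge n_0.
\]
The constant $\kappa\ge1$ is chosen in Lemma \ref{lyap}, using only Lemmas \ref{model} and \ref{repl}. Finitely many powers $L^C$ occur in the next proof. We take $\theta_0>0$ so small that each is at most $r^{1/4}$, and then take $n_0$ large. Let $G_n$ be the function in \eqref{defw} with $L=L_n$.

Let $J_i(x,t)$ be the net number of particles that have crossed from $x$ to $x+e_i$ by time $t$. For $t\ge t_{n_0}$ define fields $W$ and $X$ by
\[
W(t_{n_0})=0,\qquad\partial_tW=G_n-\tilde G_n(\rho)\ \text{ on }[t_n,t_{n+1}),\qquad X=J+\nabla W.
\]
Conservation of particles becomes
\begin{equation}\label{cons}
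\eta_t-\eta_0=-\dv J(t)=\Delta W(t)-\dv X(t).
\end{equation}
Since the rates are bounded, $\norm{X(t_{n_0})}\lesssim1$.

\begin{lemma}\label{current}
There is $\theta>0$ such that, for every stationary $\mu$, $n\ge n_0$, $t\in[t_n,t_{n+1}]$ and every power of two $R\ge r_n$,
\begin{equation}\label{current1}
\norm{B_R(X(t)-X(t_n))}\lesssim t_n^{-\theta}\big(t_nh(t_n)+t_n^{1-d/2}\big)^{1/2}+t_n^{1/2}R^{-d/2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $r=r_n$, $L=L_n$ and $T=t_{n+1}$. By \eqref{defw},
\[
X_i(t)-X_i(t_n)=\mathsf M^J-\mathsf M^F+\big(\bar F_i(\eta_t)-\bar F_i(\eta_{t_n})\big)+\int_{t_n}^tw_i.
\]
Here $\mathsf M^J$ is the compensated current and $\mathsf M^F$ is the Dynkin martingale of $\bar F_i$, both started at $t_n$. For the last two terms it suffices, by \eqref{B}, to take $R=r$.

\emph{Step 1: the martingales.} The compensated currents of distinct bonds are orthogonal, so $\norm{B_R\mathsf M^J}^2\lesssim TR^{-d}$.

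For $b$ in $\Lambda_R$ at distance more than $CL$ from its boundary, we have $|\pi_bB_R\bar F_i(0)|\le R^{-d}|\pi_b\Gamma_{F_i}|$. At most $CLR^{d-1}$ other bonds contribute, and for these $|\pi_bB_R\bar F_i(0)|\le L^CR^{-d}$.

The function $Z=(\pi_b\Gamma_{F_i})^2$ is bounded by $L^C$. It depends on at most half of the sites of a cube $Q$ of side $CL$. Lemma \ref{dom} and \eqref{energyF} give $\hat m_Q(Z)\lesssim1$. Apply \eqref{entineq} to $Z/\norm Z_\infty$ and use \eqref{lsi}. For every stationary $m$ we get
\[
m(Z)\le2\hat m_Q(Z)+\norm Z_\infty\Ent(m|\hat m_Q)\lesssim1+L^C\cD(m).
\]
Since $\int_0^\infty\cD\lesssim1$, the expected quadratic variation satisfies
\[
\norm{B_R\mathsf M^F}^2\lesssim R^{-d}(T+L^C)+TL^CR^{-d-1}\lesssim TR^{-d}.
\]

\emph{Step 2: the endpoint terms.} The function $B_r\bar F_i(0)$ depends on a cube of side $3r$, and its oscillations are at most $L^Cr^{-d}$. Subtract $\nu_\rho(\bar F_i)$ at both times. By \eqref{entconc}, \eqref{super} and the monotonicity of $h$,
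\[
\norm{B_r(\bar F_i(\eta_t)-\bar F_i(\eta_{t_n}))}^2\lesssim L^C\big(h(t_n)+r^{-d}\big).
\]

\emph{Step 3: a truncated second moment.} Let $Y=B_r\int_{t_n}^tw_i$, $y_*=2T\varepsilon^2\phi_*$ and $\omega=(r^dT\varepsilon^2)^{-1/2}$. Our choice of scales ensures $\omega\le\phi_*/2$. Consider the truncated Gaussian integral
\[
k(y)=\int_{-\phi_*}^{\phi_*}\exp\big(r^d(\phi y-2T\varepsilon^2\phi^2)\big)\,d\phi.
\]
It is even and increasing in $|y|$. For $|y|\le y_*$ the exponent is maximal at a point of $[-\phi_*/2,\phi_*/2]$. Integrating within distance $\omega$ of that point shows that, for all $y$,
\[
k(y)\ge c\,\omega\exp\Big(\frac{r^d(y^2\wedge y_*^2)}{8T\varepsilon^2}\Big).
\]
By Fubini's theorem and the second part of Lemma \ref{expmom},
$\E_\rho\prod_{z\in\Lambda_\ell}k(Y(rz))\le(\sqrt\pi\,\omega)^{\ell^d}$ for every $\ell$. Therefore
\[
\log\E_\rho\exp\Big(\sum_{z\in\Lambda_\ell}\frac{r^d(Y(rz)^2\wedge y_*^2)}{8T\varepsilon^2}\Big)\le C\ell^d.
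\]
Start a process at time $t_n$ from the marginal of $\mu_{t_n}$ in $\Lambda_{\ell r}$ and, independently, from $\nu_\rho$ outside. By \eqref{super}, its path law has entropy at most $(\ell r)^dh(t_n)$ relative to the equilibrium process. Apply \eqref{entineq}, divide by $(\ell r)^d$, and let $\ell\to\infty$. By Lemma \ref{dyn}(i), the change of the initial law affects the sum of the expectations by $o(\ell^d)$. We obtain
\begin{equation}\label{trunc}
\E\big[Y(0)^2\wedge y_*^2\big]\lesssim T\varepsilon^2\big(h(t_n)+r^{-d}\big).
\end{equation}

\emph{Step 4: removal of the truncation.} Split $[t_n,t]$ into at most $2T/r$ intervals of length at most $r$. Let $Y'$ be the contribution of one of them to $Y(0)$, and put $y'=2L^{(C_2+1)/2}\sqrt r$. By \eqref{expmom1} and the exponential Chebyshev inequality, $|Y'|>y'$ has equilibrium probability at most $2e^{-Lr^d}$.

By Lemma \ref{dyn}(i), outside an event of probability $Ce^{-r}$, the variable $Y'$ sees the configuration at the start of its interval only in a cube of side $Cr$. Every configuration in that cube has $\nu_\rho$-probability at least $e^{-Cr^d}$. Hence, from \emph{any} starting configuration and for $L$ large,
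\[
\mathbb P(|Y'|>y')\le2e^{Cr^d-Lr^d}+Ce^{-r}\lesssim e^{-r}.
\]
Our choice of scales gives $2Ty'/r\le y_*$. Thus $\mathbb P(|Y(0)|>y_*)\lesssim Te^{-r}$. Since $|Y|\le TL^C$, the bound \eqref{trunc} also holds for $\norm Y^2$.

Finally, $\varepsilon^2\lesssim t_n^{-\gamma\theta_0/2}$ and $L^C\le t_n^{1/8}$. The four steps give \eqref{current1} with $\theta=\gamma\theta_0/4$.
\end{proof}

\subsection{Evolution of negative Sobolev norms}

For $t\in[t_n,t_{n+1})$ put $r=r_n$ and
\[
u=B_r^2(\eta_t-\rho),\qquad U=B_r^2W,\qquad f=B_r^2(\eta_0-\rho)-\dv B_r^2X.
\]
Let $P=\norm{\nabla U}^2+\delta t^{-1}\norm U^2$, as in Lemma \ref{model}.

\begin{lemma}\label{lyap}
There are $c_1\in(0,1]$ and $\kappa\ge1$ such that $\cE=P+\frac12c_1th$ satisfies, on $[t_{n_0},\infty)$,
\begin{equation}\label{lyap1}
\cE'+c_1\cE/t\lesssim\norm f^2+r^{-d}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{cons}, $u=\Delta U+f$. By \eqref{G}, $\tilde G_n(\rho+u)-\tilde G_n(\rho)=qu$ with $c_*\le q\le c^*$. Thus $\partial_tU=qu+g$ on $(t_n,t_{n+1})$, and \eqref{repl1} gives $\norm g^2\lesssim r^2\cD+r^{-d}$. Lemma \ref{model} and \eqref{interp2} yield
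\[
P'+c_1(h+P/t)\le C_1\big(\norm f^2+r^2\cD+r^{-d}\big),
\]
where $c_1\le1\le C_1$ do not depend on $\kappa$ or $n$. Choose $\kappa=C_1/c_1$, so that $C_1r^2\le c_1t$. Lemma \ref{diss} gives $(th)'\le h-2t\cD$. Adding $c_1/2$ times this inequality absorbs the term containing $\cD$. This proves \eqref{lyap1} on each interval. At the times $t_n$, the function $P$ can only jump downward, by \eqref{B}.
\end{proof}

\subsection{Proof of Theorems \ref{th2} and \ref{th3}}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $m_k=t_k^{a-1}\cE(t_k)$. For $t\in[t_n,t_{n+1})$, sum \eqref{current1} over the intervals up to $t$, with $R=r_n$. Since $a\le\min\{1,d/2\}$,
\[
\norm{B_{r_n}X(t)}\lesssim t^{(1-a)/2}\Big(1+\sum_{k=n_0}^nt_k^{-\theta}\sqrt{m_k}\Big).
\]
By \eqref{hyp} and \eqref{B}, $\norm f\lesssim r_n^{-s}+r_n^{-1}\norm{B_{r_n}X}$. Since $a\le s$ and $\sum_kt_k^{-\theta}<\infty$, the Cauchy--Schwarz inequality gives
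\[
\norm f^2+r_n^{-d}\lesssim t^{-a}\Sigma_n,\qquad\Sigma_n=1+\sum_{k=n_0}^nt_k^{-\theta}m_k.
\]
Multiply \eqref{lyap1} by $t^{c_1}$ and integrate from $t_{n_0}$, where $\cE\lesssim1$. As $c_1+1-a>0$, we find $\cE(t)\lesssim t^{1-a}\Sigma_n$ for $t\le t_{n+1}$. In particular $m_{n+1}\lesssim\Sigma_n$, so
\[
\Sigma_{n+1}\le(1+Ct_{n+1}^{-\theta})\Sigma_n.
\]
Thus $\Sigma_n\lesssim1$ and $\cE(t)\lesssim t^{1-a}$. Together with \eqref{marton}, this proves \eqref{decay2}.
\end{proof}

The proof also gives two bounds that we need below. Let $n_0\le n_1\le n$, $t\in[t_n,t_{n+1})$, and let $R\ge r_n$ be a power of two. Then
\begin{align}
\norm{B_{r_n}^2W(t)}&\lesssim t^{1-a/2},\label{Wbd}\\
\norm{B_R(X(t)-X(t_{n_1}))}&\lesssim t_{n_1}^{-\theta}\,t^{(1-a)/2}+t^{1/2}R^{-d/2}.\label{Xbd}
\end{align}

\begin{proof}[Proof of Theorem \ref{th3}(i)]
Theorem \ref{th2} gives $h(t)\lesssim t^{-s}$ with $s<1$, so \eqref{lower} holds. Since $s<d/2$, the bound $\sigma_R^2\lesssim h+R^{-d}$ of Lemma \ref{interp} finishes the proof.
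\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}(ii)]
The upper bound is \eqref{decay2} with $s=a=d/2$. For the lower bound it suffices, by monotonicity, to take $t=t_n$ with $n$ large. Let $K$ be a power of two, $r=r_n$, $R=Kr$ and $\Pi=B_R^2B_r^2$. Let $v\asymp R^{-d/2}$ be the $\ell^2$ norm of the kernel of $\Pi$.

By \eqref{B}, \eqref{Wbd} and \eqref{Xbd},
\begin{align*}
\norm{\Pi\Delta W(t)}&\lesssim K^{-2}t^{-d/4},\\
\norm{\Pi\dv(X(t)-X(t_{n_1}))}&\lesssim\big(t_{n_1}^{-\theta}+K^{-1-d/2}\big)t^{-d/4}.
\end{align*}
For fixed $n_1$, the shift-invariant part of $X(t_{n_1})$ has zero divergence. So \eqref{B} and the mean ergodic theorem give $\norm{\Pi\dv X(t_{n_1})}=o(R^{-1})=o(t^{-d/4})$. Insert these bounds in \eqref{cons}, and let $n\to\infty$ and then $n_1\to\infty$. Since $d\le2$,
\[
\limsup_{n\to\infty}v^{-1}\norm{\Pi(\eta_t-\eta_0)}\lesssim K^{-1}.
\]
On the other hand, $v^{-2}\norm{\Pi(\eta_0-\rho)}^2$ has a limit $\chi_0\ne\chi:=\rho(1-\rho)$. In the first case $\chi_0=0$. In the second case $\chi_0$ is the sum of the covariances, by dominated convergence.

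Let $Z=v^{-2}(\Pi(\eta-\rho)(0))^2$ and fix $K$ large. Then $|\mu_t(Z)-\chi|\ge|\chi_0-\chi|/2$ for large $n$. We have $\nu_\rho(Z)=\chi$, and \eqref{square} gives $\log\nu_\rho(e^{\phi(Z-\chi)})\le C\phi^2$ for $|\phi|\le c$. Apply \eqref{entineq} with a small $\phi$ of the appropriate sign. The entropy of $\mu_t$ on $\Lambda_{4R}$ is then bounded below by a positive constant independent of $n$. By \eqref{super}, $h(t)$ is at least a constant times $R^{-d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}(iii)]
All laws in this proof satisfy \eqref{hyp} with $s=d/2$ and a common $M$, so $a=1$. Since $\E\nabla W=0$, letting $R\to\infty$ in \eqref{Xbd} shows that
$\mathcal J(\mu)=\lim_{t\to\infty}\E_\mu J_1(0,t)$ exists.

\emph{Step 1: a law with $\mathcal J\ne0$.} We may assume that $j_1$ is not a gradient. Expand $j_1=\sum_A\alpha_A\chi_A$, where $\chi_A=\prod_{x\in A}(\eta(x)-\rho)$. Since $j_1$ has mean zero under every Bernoulli measure, $\alpha_\emptyset=0$ and $\sum_x\alpha_{\{x\}}=0$. If $\sum_x\alpha_{A+x}$ vanished for all $A$ with $|A|\ge2$, then $j_1$ would be a gradient. Fix such an $A$ for which the sum is nonzero.

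Give the sites independent uniform labels, and call $x$ a center if its label is the largest in $x+[-\ell,\ell]^d$. For $\ell$ large, the sets $A+x$ with $x$ a center are disjoint, and the support of $j_1$ meets at most one of them. On these sets sample independently from $(1+\chi_{A+x})\nu_\rho$, and elsewhere from $\nu_\rho$. The resulting law $\mu^*$ has density $\rho$ and finite range of dependence, and
\[
\mu^*(j_1)=(2\ell+1)^{-d}\big(\rho(1-\rho)\big)^{|A|}\sum_x\alpha_{A+x}\ne0.
\]
Fix $t^*>0$ so small that $\int_0^{t^*}\mu^*_t(j_1)\,dt\ne0$. Both $\mu^*$ and $\mu^*_{t^*}$ are factors of independent variables. By Lemma \ref{dyn}(i), both have exponentially decaying covariances. By the Markov property, the integral equals $\mathcal J(\mu^*)-\mathcal J(\mu^*_{t^*})$. So one of these two laws, which we call $\mu^\circ$, has $\mathcal J(\mu^\circ)\ne0$.

\emph{Step 2: stripes.} Given $t\in[t_n,t_{n+1})$, let $r=r_n$ and $R=Kr$, with $K$ a large power of two. Let $\Theta$ be uniform on $\Z/R\Z$. On the stripes $\{x:(x_1-\Theta)\bmod R\in[0,R/2)\}$, let $\eta_0$ agree with a sample of $\mu^\circ$. Elsewhere let it agree with a sample of $\nu_\rho$. The two samples and $\Theta$ are independent.

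The law $\mu$ of $\eta_0$ is stationary. It is ergodic, being a factor of the product of a mixing system and a finite rotation. Given $\Theta$, every site has mean $\rho$. Hence $\mathcal A(\mu)\le\mathcal A(\mu^\circ)$, and \eqref{Wbd}, \eqref{Xbd} hold uniformly in $R$.

Put $\xi=2\pi/R$ and $\hat f=\E[e^{\mathrm i\xi\Theta}f(0)]$ for a field $f$. Shifting $f$ by $x$ multiplies $\hat f$ by $e^{\mathrm i\xi x_1}$. For $K$ large it follows that
\begin{equation}\label{mode}
|\hat f|\le2\,\E|B_r^kf(0)|\le2\norm{B_r^kf},\qquad k=1,2.
\end{equation}
Apply this to $J=X-\nabla W$. By \eqref{Wbd}, by \eqref{Xbd} at scale $r$, and since $|W(t_{n_1})|\lesssim t_{n_1}$,
\[
|\hat J_1(t)-\hat J_1(t_{n_1})|\lesssim t_{n_1}^{-\theta}+t^{1/2-d/4}+K^{-1}+t_{n_1}/R.
\]
Now fix $n_1$ and let $R\to\infty$. With probability tending to one, the origin is far from the edges of the stripes. The mean current vanishes under $\nu_\rho$, so Lemma \ref{dyn}(i) gives
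\[
|\hat J_1(t_{n_1})|\longrightarrow\Big|\int_0^{1/2}e^{2\pi\mathrm iy}\,dy\Big|\;|\E_{\mu^\circ}J_1(0,t_{n_1})|=\frac1\pi|\E_{\mu^\circ}J_1(0,t_{n_1})|.
\]
Fix $K$ and $n_1$ large. Since $d\ge3$, we get $|\hat J_1(t)|\ge|\mathcal J(\mu^\circ)|/(2\pi)$ for all large $t$.

The field $\eta_0-\rho$ has zero mean given $\Theta$. Thus \eqref{cons} and \eqref{mode} give
\[
\E|B_r(\eta_t-\rho)(0)|\ge\tfrac12|1-e^{-\mathrm i\xi}|\,|\hat J_1(t)|\ge ct^{-1/2}.
\]
By the definition of $\bar d$, the left side is at most $\bar d(\mu_t,\nu_\rho)+r^{-d/2}$. As $r^{-d/2}=o(t^{-1/2})$, the bound on $\bar d$ follows. The bound on $h$ then follows from \eqref{marton}.
\end{proof}

\appendix

\section{Analytic tools}

\subsection{Gibbs measures}

We use the entropy inequality
\begin{equation}\label{entineq}
m(f)\le\Ent(m|\nu)+\log\nu(e^f).
\end{equation}
A \emph{canonical measure} on a cube $Q$ is the Gibbs measure on $Q$ with a fixed boundary condition and a fixed number of particles.

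\begin{lemma}\label{gibbs}
There is $\beta_0(d,R_0)>0$ such that the following hold for $\beta\le\beta_0$.
\begin{enumerate}
\item[(i)] Each chemical potential $\lambda$ has a unique Gibbs measure $\nu^\lambda$. The pressure $p$ is $C^2$, $p''>0$, and $p'(\lambda)$ is the density of $\nu^\lambda$.
\item[(ii)] Uniformly in $\lambda$, local functions satisfy $\log\nu^\lambda(e^{f-\nu^\lambda f})\le C\sum_x(\osc_xf)^2$.
\item[(iii)] If $\hat\nu$ is a canonical measure on a cube $Q$ of side $r$, and $f$ is a probability density with respect to $\hat\nu$, then
\[
\Ent(f\hat\nu|\hat\nu)\le Cr^2\sum_{b\subset Q}\hat\nu\big[c_b(\pi_b\sqrt f)^2\big].
\]
In particular the spectral gap in $Q$ is at least $cr^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\beta$, Dobrushin's condition holds uniformly in $\lambda$. For (i) see \cite[Chapter 8]{Ge2}. The positivity of $p''=\lim|Q|^{-1}\Var N_Q$ follows by conditioning on the complement of a sparse sublattice. Part (ii) is proved in \cite{Ku}, and part (iii) in \cite{Y,CMR}.
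\end{proof}

Let $\nu=\nu^\lambda$, let $f$ depend on the sites of $Q$, and suppose $\sum_x(\osc_xf)^2\le v$. Then (ii) and \eqref{entineq} give
\begin{gather}
\nu\big[\exp\big(c(f-\nu f)^2/v\big)\big]\le2,\label{square}\\
m\big[(f-\nu f)^2\big]\lesssim v\big(1+\Ent(m_Q|\nu_Q)\big).\label{entconc}
\end{gather}
By the duality of Bobkov and G\"otze \cite{BG}, (ii) also bounds the Hamming transport distance between $m_Q$ and $\nu_Q$ by $C(|Q|\Ent(m_Q|\nu_Q))^{1/2}$. Dividing by $|Q|$ and letting $Q\uparrow\Z^d$ gives Marton's inequality \cite{Ma}:
\begin{equation}\label{marton}
\bar d(m,\nu_\rho)^2\lesssim h(m).
\end{equation}

\begin{lemma}\label{dom}
Let $H=0$, and let $\hat\nu$ be canonical on $Q$ with density $\alpha$. If $\Lambda\subset Q$ and $|\Lambda|\le|Q|/2$, then $\hat\nu_\Lambda\le C\nu_{\alpha,\Lambda}$, with $C$ absolute.
\end{lemma}

\begin{proof}
The ratio at $\eta_\Lambda$ is $\nu_\alpha(N_{Q\setminus\Lambda}=\alpha|Q|-n)/\nu_\alpha(N_Q=\alpha|Q|)$, where $n=N_\Lambda(\eta)$. The largest atom of a binomial law with parameters $k,\alpha$ is comparable to $(1+k\alpha(1-\alpha))^{-1/2}$. The denominator is such a largest atom, with $k=|Q|$.
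\end{proof}

\subsection{The dynamics}

Construct the process from independent Poisson clocks of rate $c^*$ on the bonds, with uniform marks deciding acceptance.

\begin{lemma}\label{dyn}
{\rm(i)} Outside an event of the clocks of probability at most $Ce^{Ct-\ell}$, the evolution at a given site during $[0,t]$ is determined by the initial configuration, clocks and marks within distance $\ell$.

{\rm(ii)} For every local function $V$,
\begin{equation}\label{FK}
\log\E_\rho\exp\int_0^TV(\eta_t)\,dt\le T\sup\big\{\nu_\rho(Vf^2)+\nu_\rho(f\cL f):f\text{ local},\ \nu_\rho(f^2)=1\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Influence from distance $\ell$ requires a time-ordered chain of $k\ge c\ell$ rings, with consecutive bonds at bounded distance. The expected number of chains of length $k$ is at most $(Ct)^k/k!$, which gives (i). Part (ii) follows from the Feynman--Kac formula and the self-adjointness of $\cL+V$ in $L^2(\nu_\rho)$; see \cite[Appendix 1]{KL}.
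\end{proof}

\subsection{Local correctors}

Let $\hat\nu$ be canonical on $\Lambda$, and let $\cL_\Lambda$ be the part of \eqref{gen} with $b\subset\Lambda$. For $f$ of mean zero put $\norm f_{-1,\hat\nu}^2=\hat\nu[f(-\cL_\Lambda)^{-1}f]$.

\begin{lemma}\label{corrector}
Let $H=0$ and let the model be isotropic. Then $\sD$ is smooth on $[0,1]$ and $c_*\le\sD\le c^*$. There are $\gamma\in(0,1]$ and $C$ with the following property. For every large $L$ there are an integer $n_L\le L/2$ and functions $F_1,\dots,F_d$ of the sites in $[-n_L,n_L]^d$ such that
\begin{equation}\label{energyF}
\norm{F_i}_\infty\le L^C,\qquad\sup_{\alpha,b}\nu_\alpha\big[(\pi_b\Gamma_{F_i})^2\big]\le C.
\end{equation}
Moreover, for every canonical measure $\hat\nu$ on $\Lambda=[-L,L]^d$, with density $\alpha$,
\begin{equation}\label{clt}
\Big\lVert\sum_{x,\,x+e_i\in\Lambda}\big[\tau_xj_i+\sD(\alpha)(\eta(x+e_i)-\eta(x))\big]-\sum_{|x|_\infty<L-n_L}\tau_x\cL F_i\Big\rVert_{-1,\hat\nu}^2\le CL^{d-\gamma}.
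\end{equation}
\end{lemma}

\begin{proof}
Smoothness is proved in \cite{Be}; the bounds on $\sD$ are recorded in \cite[Section 1.2]{F}. The rest is the quantitative gradient replacement of \cite{FGW}, in the form collected in \cite[Section 4]{F}. Those results give, for each $n$, a corrector of range $n$ whose supremum norm is polynomial in $n$. It attains the infimum in Notation 2 up to $Cn^{-\gamma'}$, uniformly in the density, for some $\gamma'>0$. This gives \eqref{energyF}. They also bound the left side of \eqref{clt} by $CL^d(n^{-\gamma'}+n^CL^{-\gamma'})$, uniformly in the particle number and boundary condition, with the appropriate sign convention for $F_i$. Take $n_L$ to be the integer part of a small power of $L$.
\end{proof}

\end{document}
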